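\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\e}{\mathrm e}
\title{A Linear Recurrence for Diagonal Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $R(k,k)\le3.68^k$ for all sufficiently large $k$, which implies the bound $3.69507^k$ of Lu and Wang.
A known weighted potential on pairs of vertex sets turns out to satisfy a linear recurrence of Erd\H{o}s--Szekeres type, with coefficients $11/5$ and $6/5$.
The recurrence follows by summing a tangent-line inequality over the vertices.
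The only Ramsey estimate we assume is the Erd\H{o}s--Szekeres bound, and the arithmetic can be done by hand.
\end{abstract}

\section{Introduction}
The Ramsey number $R(k,\ell)$ is the smallest $N$ for which no red--blue coloring of the edges of $K_N$ avoids both a red $K_k$ and a blue $K_\ell$.
It exists by a theorem of Ramsey~\cite{Ramsey}, and Erd\H{o}s and Szekeres~\cite{ES} proved that
\begin{equation}\label{eq:ES}
 R(k,\ell)\le\binom{k+\ell-2}{k-1}.
\end{equation}
Together with a lower bound of Erd\H{o}s~\cite{Erdos}, this places the growth rate of $R(k,k)$ between $\sqrt2$ and $4$.
Thomason~\cite{Thomason}, Conlon~\cite{Conlon}, and Sah~\cite{Sah} sharpened the upper bound by subexponential factors.

Campos, Griffiths, Morris, and Sahasrabudhe~\cite{CGMS} brought the base below $4$, and Balister et al.~\cite{BBC} found a second proof that works for any number of colors.
Gupta, Ndiaye, Norin, and Wei~\cite{GNNW} recast the first proof as an induction on pairs of vertex sets and reached the base $3.8$.
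Lu and Wang~\cite{LW} added a descent through blue neighborhoods and obtained $3.69507$, using a computer-checked derivation with $2{,}932$ such descents.

Kim and Liu~\cite{KL} and, independently, Chen, Fan, and Wang~\cite{CFW} ran the induction with a potential maximized over vertex weights.
In their blue step the second set is reweighted and no longer shrinks.
Kim and Liu obtain $3.628$ from one application and $3.546$ from two, without a computer.
Chen, Fan, and Wang obtained $3.4451$ with a computer, and later versions of~\cite{CFW} report bases below $3$.
The single application in~\cite[Corollary~4.5]{KL} is the simplest route to $3.69507$ that we know of, and it is the closest work to ours.

We use the same potential, choice of pivot, and idea of reweighting as~\cite{KL,CFW}; none of these is new here.
What we replace is the analysis of the step.
Kim and Liu describe a pivot by two parameters, optimize the blue weights in terms of them, and bound the red step along the curve on which the blue step just fails.
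A further lemma estimates the minimum along that curve.
We instead use one fixed reweighting and bound each vertex separately.
This gives a linear recurrence, with no case distinction between the two steps and no optimization problem to solve.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that
\[
 R(k,k)\le C\,(325/24)^{k/2}\qquad(k\ge1).
\]
In particular, $R(k,k)\le3.68^k$ for all sufficiently large $k$.
\end{theorem}

Since $3.68<\e^{1.303}$, this implies both Ramsey bounds in~\cite[Theorem~1]{LW}: for large $k$, we have $R(k,k)\le\lceil150003\,\e^{z_+k}\rceil$ with $z_+=1.306998938417$, and $R(k,k)\le3.69507^k$.
That theorem also locates in $[1.305,1.307]$ the best exponent that its own derivation rules can reach from a particular tabulated function, and exhibits a derivation of $z_+$ within those rules.
These assertions concern the rules and the table.
We neither use nor reprove them.

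\subsection{Proof Outline}
We attach to two vertex sets $X,Y$ a number $\Phi(X,Y)$, which is at least a constant times $|X||Y|$ when the red density between them is about $1/2$ or more.
For a suitable pivot $v\in X$, we show that
\[
 \Phi(X,Y)\le\tfrac{11}5\,\Phi\bigl(X\cap N_R(v),\,Y\cap N_R(v)\bigr)
 +\tfrac65\,\Phi\bigl(X\cap N_B(v),\,Y\bigr)+\tfrac{11}5\,|Y|,
\]
where $N_R(v)$ and $N_B(v)$ are the red and blue neighborhoods of $v$.
To prove this, we distribute $\frac32\Phi(X,Y)$ among the vertices $x\in X$.
The share of $x$ is bounded by a multiple of what $x$ would contribute to the red term, and also by a multiple of what it would contribute to the blue term.
We use whichever bound matches the color of $vx$.

Section~\ref{sec:potential} defines $\Phi$ and finds the pivot, and Section~\ref{sec:recurrence} proves the recurrence.
Section~\ref{sec:diagonal} solves it by induction, with~\eqref{eq:ES} controlling the term $|Y|$.

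\section{The Weighted Potential}\label{sec:potential}
Fix a red--blue coloring of the complete graph on a finite set $V$.
Fix also an integer $n\ge1$ and a number $p\in(0,1)$, and put $s=1+1/n$.
We choose $n$ and $p$ in Section~\ref{sec:coefficients}, independently of the coloring.
Write $z_+=\max\{z,0\}$ from now on.

For a function $g\colon V\to\mathbb R$ and a vertex $x$, let
\[
 D_g(x)=\sum_{y\in N_R(x)}g(y)-p\sum_{y\in V}g(y).
\]
This quantity is linear in $g$.
A \emph{weight on $Y\subseteq V$} is a nonnegative function $g$ that vanishes outside $Y$.
Its norm is $\|g\|=(\sum_y g(y)^s)^{1/s}$, so that $\|g\|^{n+1}=(\sum_y g(y)^s)^n$.

\begin{definition}[Potential]
For sets $X,Y\subseteq V$, which may overlap, let
\[
 \Phi(X,Y)=\max\Bigl\{\sum_{x\in X}D_g(x)_+^{n+1}:\ g\text{ is a weight on }Y,\ \|g\|\le1\Bigr\}.
\]
\end{definition}

The maximum exists by compactness.
For disjoint nonempty sets, this is the potential of~\cite{KL} with $w=1$ and $M=n+1$, after the weights on $X$ have been maximized out.
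By homogeneity, every weight $g$ on $Y$ satisfies
\begin{equation}\label{eq:test}
 \sum_{x\in X}D_g(x)_+^{n+1}\le\Phi(X,Y)\,\|g\|^{n+1}.
\end{equation}
H\"older's inequality gives $D_g(x)\le\sum_yg(y)\le|Y|^{1/(n+1)}\|g\|$, and therefore
\begin{equation}\label{eq:single}
 \Phi(\{x\},Y)\le|Y|.
\end{equation}

The next lemma is the first-order condition at a maximizing weight, in the form we need.

\begin{lemma}[Choice of the Pivot]\label{lem:pivot}
Suppose that $\Phi(X,Y)>0$ and that $g$ attains the maximum, so that $\|g\|=1$.
Put $a_x=D_g(x)_+$.
There is a vertex $v\in X$ with
\[
 q:=\sum_{y\in N_R(v)}g(y)^s>p,
\]
and the weight $f=q^{-1}g\,\mathbf 1_{N_R(v)}$ satisfies $\sum_{x\in X}a_x^nD_f(x)=\Phi(X,Y)$.
\end{lemma}

\begin{proof}
Let $\varphi\colon V\to\mathbb R$ be arbitrary.
For small $|\varepsilon|$, the function $g(1+\varepsilon\varphi)$ is a weight on $Y$.
It satisfies~\eqref{eq:test}, with equality at $\varepsilon=0$.
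Both sides are differentiable at $\varepsilon=0$, so their derivatives agree there.
Dividing by $n+1=ns$, we get
\begin{equation}\label{eq:stationary}
 \sum_{x\in X}a_x^nD_{g\varphi}(x)=\Phi(X,Y)\sum_yg(y)^s\varphi(y).
\end{equation}
For $\varphi=g^{s-1}$ the right side is positive.
Hence some $v\in X$ has $D_{g^s}(v)>0$, which says that $q>p$.
Taking $\varphi=q^{-1}\mathbf 1_{N_R(v)}$ in~\eqref{eq:stationary} gives the second assertion.
\end{proof}

\section{The Recurrence and Its Coefficients}\label{sec:recurrence}
We now bound $\Phi(X,Y)$ by the potentials of the two pairs obtained at the pivot.
For $0<q\le1$, put
\[
 m(q)=1-q+q(1+1/q)^s.
\]
Then $m(q)-1$ is the slope of the chord of the convex function $u^s$ over $[1,1+1/q]$, so $m$ is nonincreasing.
The coefficients of the recurrence are
\begin{equation}\label{eq:coefficients}
 \alpha=\frac2{3p}\Bigl(1-\frac1{2n}\Bigr)^{-n},\qquad
 \beta=\frac23\,m(p)^n\Bigl(2+\frac1{2n}\Bigr)^{-n}.
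\end{equation}

\begin{theorem}[Linear Recurrence]\label{thm:recurrence}
If $\Phi(X,Y)>0$, then some $v\in X$ satisfies
\[
 \Phi(X,Y)\le\alpha\,\Phi(X_R,Y_R)+\beta\,\Phi(X_B,Y)+\alpha|Y|,
\]
where $X_R=X\cap N_R(v)$, $X_B=X\cap N_B(v)$, and $Y_R=Y\cap N_R(v)$.
\end{theorem}

\begin{proof}
Take $g,a_x,v,q,f$ from Lemma~\ref{lem:pivot}.
We test the red pair with $f$, a weight on $Y_R$, and the blue pair with $f+g$, a weight on $Y$.
Since $q>p$, their norms satisfy
\begin{equation}\label{eq:norms}
 \|f\|^{n+1}=(q^{1-s})^n=\frac1q\le\frac1p,\qquad
 \|f+g\|^{n+1}=m(q)^n\le m(p)^n.
\end{equation}
Give each $x\in X$ the share
\[
 L_x=a_x^n\Bigl((n+1)D_f(x)-\bigl(n-\tfrac12\bigr)a_x\Bigr)
 =a_x^n\Bigl((n+1)D_{f+g}(x)-\bigl(2n+\tfrac12\bigr)a_x\Bigr).
\]
The two expressions agree because either $a_x=0$ or $D_{f+g}(x)=D_f(x)+a_x$.
Lemma~\ref{lem:pivot} and the identity $\sum_{x\in X}a_x^{n+1}=\Phi(X,Y)$ give
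\[
 \sum_{x\in X}L_x=\tfrac32\,\Phi(X,Y).
\]

For $a\ge0$ and $\theta>0$, the convex function $z\mapsto z_+^{n+1}$ lies above its tangent at $\theta a$.
Equivalently,
\[
 a^n\bigl((n+1)z-n\theta a\bigr)\le\theta^{-n}z_+^{n+1}\qquad(z\in\mathbb R).
\]
Applied to the two expressions for $L_x$, this gives
\[
 L_x\le\Bigl(1-\frac1{2n}\Bigr)^{-n}D_f(x)_+^{n+1}
 \qquad\text{and}\qquad
 L_x\le\Bigl(2+\frac1{2n}\Bigr)^{-n}D_{f+g}(x)_+^{n+1}.
\]
Sum the first bound over $X_R\cup\{v\}$ and the second over $X_B$.
By~\eqref{eq:test} and~\eqref{eq:norms},
\[
 \tfrac32\,\Phi(X,Y)\le
 \tfrac32\,\alpha\bigl(\Phi(X_R,Y_R)+\Phi(\{v\},Y_R)\bigr)
 +\tfrac32\,\beta\,\Phi(X_B,Y).
\]
Finally, $\Phi(\{v\},Y_R)\le|Y|$ by~\eqref{eq:single}.
\end{proof}

\subsection{The Size of the Coefficients}\label{sec:coefficients}
First take $p=1/2$, so that $m(p)=(1+3^s)/2$.
Since $1+3^s=4+(3\log3)/n+O(n^{-2})$, letting $n\to\infty$ in~\eqref{eq:coefficients} gives
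\[
 \alpha\longrightarrow\frac43\sqrt{\e}<\frac{11}5,\qquad
 \beta=\frac23\Bigl(\frac{1+3^s}{4+1/n}\Bigr)^n\longrightarrow\frac2{(3\e)^{1/4}}<\frac65.
\]
The two inequalities hold because $\e<1.65^2$ and $3\e>8>(5/3)^4$.
Fix $n$ so large that
\begin{equation}\label{eq:choice}
 \alpha<\frac{11}5,\qquad\beta<\frac65.
\end{equation}
Both coefficients are continuous in $p$, so we may then fix $p<1/2$ for which~\eqref{eq:choice} still holds.

\section{The Diagonal Bound}\label{sec:diagonal}
It remains to solve the recurrence and compare the result with the potential of the whole coloring.
The induction follows the scheme of~\cite{GNNW}.
As in~\cite{KL}, we use~\eqref{eq:ES} in the form
\begin{equation}\label{eq:pages}
 R(k,\ell)\le5^k(5/4)^\ell,
\end{equation}
which holds because $\binom{k+\ell-2}{k-1}(1/5)^{k-1}(4/5)^{\ell-1}\le1$ by the binomial theorem.

\begin{lemma}[Potential Bound]\label{lem:induction}
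Let $k,\ell,t$ be positive integers.
If $X\cup Y$ has no red $K_k$, $Y$ has no blue $K_\ell$, and $X$ has no blue $K_t$, then
\[
 \Phi(X,Y)\le400\cdot5^k(5/4)^\ell(13/6)^t.
\]
\end{lemma}

\begin{proof}
Call the right side $T$, and induct on $k+t$.
We may assume that $\Phi(X,Y)>0$.
Then $X$ is nonempty, so $k,t\ge2$.
Take $v$ from Theorem~\ref{thm:recurrence}.
The set $X_R\cup Y_R$ has no red $K_{k-1}$, and $X_B$ has no blue $K_{t-1}$, since $v$ would extend either clique.
By induction, $\Phi(X_R,Y_R)\le T/5$ and $\Phi(X_B,Y)\le6T/13$.
Also $|Y|<R(k,\ell)\le T/400$ by~\eqref{eq:pages}.
Theorem~\ref{thm:recurrence} and~\eqref{eq:choice} now give
\[
 \Phi(X,Y)\le\Bigl(\frac{11}{25}+\frac{36}{65}+\frac{11}{2000}\Bigr)T
 =\Bigl(\frac{323}{325}+\frac{11}{2000}\Bigr)T<T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=(1-2p)/4>0$ and $N=R(k,k)-1$.
We may assume that $N\ge1/(2\delta)$, since smaller values are covered by the constant $C$.
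Take a coloring on a set $V$ of $N$ vertices with no monochromatic $K_k$, and name the colors so that at least half of the edges are red.

The constant weight $g=1$ has $\|g\|^{n+1}=N^n$.
The average of $D_g(x)=|N_R(x)|-pN$ over $x\in V$ is at least $(N-1)/2-pN\ge\delta N$.
By convexity and~\eqref{eq:test},
\[
 \Phi(V,V)\ge\frac{N(\delta N)^{n+1}}{N^n}=\delta^{n+1}N^2.
\]
Lemma~\ref{lem:induction} with $X=Y=V$ and $\ell=t=k$ gives $\Phi(V,V)\le400\,(325/24)^k$.
Hence
\[
 N\le20\,\delta^{-(n+1)/2}(325/24)^{k/2},
\]
which proves the first assertion.
The second follows from $325/24<13.542<3.68^2$.
\end{proof}

\subsection{Other Constants}
The constants above were chosen for easy arithmetic, and the same proof also recovers the base of~\cite[Corollary~4.5]{KL}.
For fixed $c>0$, replace $n-\frac12$ by $n+1-c$ and $2n+\frac12$ by $2n+2-c$ in the definition of $L_x$.
The shares then sum to $c\,\Phi(X,Y)$, and the coefficients at $p=1/2$ tend to $2\e^{c-1}/c$ and $3^{3/4}\e^{c/2-1}/c$.
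For $c=\log4$, these limits are $4/(\e\log2)$ and $3^{3/4}/(\e\log2)$.
Since
\[
 \tfrac15\cdot4+\tfrac{19}{40}\cdot3^{3/4}<1.883<\e\log2,
\]
Lemma~\ref{lem:induction} holds with $40/19$ in place of $13/6$ and a larger constant in place of $400$.
The resulting base is $\sqrt{250/19}<3.628$.

\end{document}
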